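\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Counting and Sampling in Matroids and Matchings under Knapsack Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Many sampling tasks call for a random combinatorial structure whose total cost stays within a budget. Approximation schemes are known for counting knapsack solutions, and separately for counting matchings and the bases or independent sets of a matroid. However, the combined problem has been solved only in special cases, such as spanning trees with polynomially bounded costs. In this paper we give fully polynomial randomized approximation schemes, and almost-uniform samplers, for the bases of any matroid under one knapsack constraint, and for the independent sets of any matroid and the matchings of any graph under any fixed number of knapsack constraints. Costs are written in binary and budgets are met exactly. Unless $\mathsf{NP}=\mathsf{RP}$, neither restriction on the number of constraints can be dropped. Our algorithms share an idea with quantitative control improvisation: bound only the \emph{expected} cost, and choose the distribution of maximum entropy. We prove that for these families the relaxation adds only $O(\log n)$ to the entropy, so that rejection sampling can undo it in polynomial time.
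\end{abstract}

\section{Introduction}
\label{sec:intro}

Approximate counting and sampling are used in areas from network reliability to the generation of randomized plans and tests. Two central tractable cases are the matchings of a graph~\cite{JS} and the bases and independent sets of a matroid~\cite{ALOV2}, which include spanning trees and forests. Each has a fully polynomial randomized approximation scheme (FPRAS). In applications the elements often have costs as well, and only the structures that fit a budget are of interest. This leads to a basic question: \emph{does approximate counting stay tractable when knapsack constraints are added?}

Each half of the question has been studied at length. With budgets but no other structure, we have the problem \#Knapsack. Morris and Sinclair~\cite{MS} gave the first FPRAS, Dyer~\cite{Dyer} a simpler one, and Gopalan et al.~\cite{GKM} a deterministic scheme, and these methods extend to a fixed number of constraints. Recent work has made the one-constraint algorithms much faster~\cite{FJ,JPS,CMMZ}. With structure but no budgets, there are now schemes for the common bases of two matroids~\cite{CL,OAI2} and for perfect matchings in general graphs~\cite{OAI1}. The combination is well developed for \emph{optimization}~\cite{RG,BBGS,GRSZ}. For counting, the closest result is due to Celis et al.~\cite{Celis}, who count and sample the bases of a regular matroid under a budget when the costs are polynomially bounded. We know of no earlier FPRAS for spanning trees with binary costs, or for general matroids or matchings even with one budget and unary costs.

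Two obstacles stand in the way of the existing methods. First, dynamic programming and interpolation need exact counts, and exact counting of forests or matchings is \textsf{\#P}-hard before any budget is imposed. Second, the Markov chain analyses rely on exchange properties that a budget destroys. Ignoring the budget and discarding expensive samples does not help, since the affordable structures may be exponentially rare.

Our approach resembles the work of Gittis, Vin, and Fremont on labelled quantitative control improvisation~\cite{GVF}. They replace a threshold on cost by a bound on expected cost, and they find the maximum-entropy distribution meeting that bound by convex optimization over classes of equal cost. Their algorithms assume that these classes can be counted and sampled. Ours run in the opposite direction. The maximum-entropy distribution has product weights, so the unconstrained algorithms can sample it, and we use it to \emph{obtain} counts and samples under the hard threshold. Such exponential tilting is a classical device for rare events~\cite{Siegmund}, and entropy maximization has been used for counting before~\cite{BH,SV}. For matroids it was known to estimate the number of bases within a factor exponential in the rank~\cite{AOV}. Our main task is to show that relaxing a fixed number of budgets loses only a polynomial factor.

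The paper makes the following contributions:
\begin{itemize}
\item A reduction of budgeted counting to a bound on an \emph{entropy gap} (Sec.~\ref{sec:gap});
\item An FPRAS for the bases of any matroid under one budget (Sec.~\ref{sec:bases});
\item A capacity inequality for strongly log-concave polynomials, which gives an FPRAS for independent sets under any fixed number of budgets (Sec.~\ref{sec:indep});
\item An FPRAS for matchings under any fixed number of budgets (Sec.~\ref{sec:match}).
\end{itemize}
Each scheme comes with an almost-uniform sampler. Section~\ref{sec:conclusion} lists some open questions, and the Appendix contains complete proofs.

\section{Overview and Problem Definition}
\label{sec:def}

We describe two applications and then state the problem formally.

\subsection{Motivating Examples}

\subsubsection{Network Design.}
An operator who wants an unpredictable backbone might draw a uniformly random spanning tree among those costing at most $W$. The number of such trees measures how much freedom the budget leaves. This problem contains \#Knapsack: take a path and double each edge, giving one copy cost zero. If the operator instead builds a forest, subject to separate limits on money, power, and labor, we get the independent sets of a matroid under three budgets.

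\subsubsection{Test Generation.}
Suppose a test of a distributed system pairs up some of its devices, each device taking part in at most one connection. A test is then a matching. Each connection uses bandwidth and memory, and a test exceeding either limit cannot be run. Meeting the limits on average is not enough here, since every sample must meet them.

\subsection{Problem Definition}

Inequalities between vectors are coordinatewise, $\one$ is the all-ones vector, and entropy uses natural logarithms.

\begin{definition}
A \emph{budgeted instance} consists of a ground set $E$ of size $n$, a nonempty family $\F\subseteq 2^E$, costs $w_e\in\mathbb{Q}^k$ for $e\in E$, and a budget $W\in\mathbb{Q}^k$, with numbers in binary. We write $w(S)=\sum_{e\in S}w_e$. The \emph{feasible sets} form $\Omega=\{S\in\F : w(S)\le W\}$, and $N=|\Omega|$.
\end{definition}

\begin{definition}
A \emph{scheme} is a randomized algorithm which, given an instance and $\varepsilon\in(0,1)$, performs two tasks. It outputs a number that lies in $[(1-\varepsilon)N,(1+\varepsilon)N]$ with probability at least $3/4$. If $N>0$, it also outputs a member of $\Omega$ whose law is within total variation distance $\varepsilon$ of uniform. The scheme is \emph{fully polynomial} if its running time is polynomial in $1/\varepsilon$ and the input length $L$.
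\end{definition}

Matroids are given by independence oracles, and we count $n$ as part of $L$. Instances with $n<2$ are trivial and will be ignored. We study three classes:
\begin{enumerate}
\item[(B)] $\F$ is the set of bases of a matroid, $k=1$, and costs have arbitrary signs.
\item[(I)] $\F$ is the set of independent sets of a matroid, and costs are nonnegative.
\item[(M)] $\F$ is the set of matchings of a graph with edge set $E$, and costs are nonnegative.
\end{enumerate}

Standard reductions show that the restrictions are needed unless $\mathsf{NP}=\mathsf{RP}$. For bases under two budgets, deciding whether $N>0$ encodes \textsc{Partition}: give the two copies of the $i$th edge of a doubled path the costs $(a_i,0)$ and $(0,a_i)$. Classes (I) and (M) both include $\F=2^E$. For that family, two budgets with signed costs encode \textsc{Subset Sum}. An unbounded number of nonnegative budgets encodes the independent sets of a graph, which are hard to count approximately~\cite{DFJ}.

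It will be convenient to put instances in a standard form. We call an instance \emph{normalized} if $0\le w_e\le 2n\one$ for all $e$, and we are given $S_0\in\F$ with $w(S_0)\le w(S)$ for all $S\in\F$ and $W=w(S_0)+\one$.

\begin{lemma}
\label{lem:normal}
Given an instance of (B), (I), or (M), in polynomial time we can either determine that $N=0$ or compute a normalized instance of the same class with the same feasible sets. For (I) and (M) we can ensure that $S_0=\emptyset$, $W=\one$, and $w_e\le\one$.
\end{lemma}

\section{The Entropy Gap and the Rejection Construction}
\label{sec:gap}

Fix a normalized instance. Among distributions on $\F$ that always meet the budget, the largest entropy is $\ln N$. Following the maximum-entropy formulation of~\cite{GVF}, let $H^*$ be the largest entropy of a distribution on $\F$ whose \emph{expected} cost is at most $W$. We call $K=e^{H^*}/N\ge1$ the \emph{entropy gap} of the instance.

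For $\beta\in\R^k_{\ge0}$, define
\[
U(\beta)=\sum_{S\in\F}e^{\beta\cdot(W-w(S))},\qquad
\mu_\beta(S)=\frac{e^{\beta\cdot(W-w(S))}}{U(\beta)} .
\]
The following standard duality identifies the maximum-entropy distribution.

\begin{lemma}
\label{lem:dual}
The function $U$ attains its minimum on $\R^k_{\ge0}$ at some $\beta^*$ with $\|\beta^*\|_1\le n$. The mean cost $t$ under $\mu_{\beta^*}$ satisfies $t\le W$ and $\beta^*\cdot t=\beta^*\cdot W$. Moreover, $H(\mu_{\beta^*})=H^*=\ln U(\beta^*)$.
\end{lemma}

The \emph{rejection construction} draws $S$ from $\mu_\beta$, rejects it if it is infeasible, and otherwise accepts it with probability $e^{-\beta\cdot(W-w(S))}$. Every feasible set is then accepted with the same probability $1/U(\beta)$. At $\beta=\beta^*$, a trial succeeds with probability exactly $1/K$.

\paragraph{\textbf{Toy Example.}}
Let $\F$ consist of all subsets of four elements of unit cost, with $W=1$, so that $N=5$. The maximum-entropy distribution includes each element independently with probability $1/4$. Thus $\beta^*=\ln3$ and $U(\beta^*)=256/27$. We keep every singleton, and we keep the empty set with probability $1/3$. Each feasible set is output with probability $27/256$, and $K=256/135<2$.

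The gap is not always small. Let $\F=2^A\cup2^B$ for disjoint sets $A,B$ of size $m$. Give their elements costs $(1,0)$ and $(0,1)$ respectively, and take $W=(m/4,m/4)$. Choosing $A$ or $B$ by a fair coin and then a uniform subset meets the budget in expectation, so $e^{H^*}\ge2^m$. But $N\le2^{0.82m+1}$. A small gap therefore requires more than a family that is closed under subsets and easy to sample.

\medskip

To implement the construction we need only operations that ignore the budget.

\begin{definition}
\label{def:ops}
For rational weights $\lambda_e\in(0,2]$, put $\lambda(S)=\prod_{e\in S}\lambda_e$ and $Z_\lambda=\sum_{S\in\F}\lambda(S)$. A class \emph{supports the weighted operations} if we can do the following in time polynomial in $L$, the length of $\lambda$, $1/\varepsilon$, and $\log(1/\delta)$:
\begin{enumerate}
\item Estimate $Z_\lambda$ within a factor $1\pm\varepsilon$, with failure probability at most $\delta$.
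\item Sample from $\lambda(\cdot)/Z_\lambda$ within total variation distance $\varepsilon$.
\end{enumerate}
\end{definition}

Class (B) supports these operations by~\cite{ALOV2} and self-reducibility~\cite{JVV}. So does (I), by applying this to every truncation of the matroid. Class (M) supports them by the monomer-dimer algorithm of~\cite{JS}, whose conductance bound depends on the weights only through the largest one.

\begin{theorem}
\label{thm:scheme}
Suppose a class of normalized instances supports the weighted operations and has a known bound $\bar K$ on its entropy gap. Then it has a scheme running in time polynomial in $L$, $(n+1)^k$, $\bar K$, and $1/\varepsilon$.
\end{theorem}
\begin{proof}[Sketch]
We estimate $U$ on the grid $\{0,\dots,n\}^k$ and run the rejection construction at the best point. Accepted sets are the samples, and the acceptance rate times $U(\beta)$ estimates $N$. \qed
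\end{proof}

\section{One Budget for Matroid Bases}
\label{sec:bases}

It remains to bound the entropy gap, and for matroids we do this using log-concave polynomials. Let $g=\sum_\alpha c_\alpha z^\alpha$ be homogeneous of degree $r$ with nonnegative coefficients. We view each exponent $\alpha$ as a multiset of variable indices, or \emph{letters}. For a word $\sigma$ in these letters, $\partial_\sigma g$ is the corresponding iterated partial derivative. The polynomial $g$ is \emph{strongly log-concave}~\cite{Gurvits} if every $\partial_\sigma g$, including $g$, is zero or log-concave on the positive orthant. This property is preserved by differentiation and by positive scaling of the variables. For every matroid on $E$, the polynomials
\begin{equation}
\label{eq:polys}
\sum_{B\text{ basis}}\ \prod_{e\in B}z_e
\qquad\text{and}\qquad
\sum_{I\text{ independent}}z_0^{\,n-|I|}\prod_{e\in I}z_e
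\end{equation}
are strongly log-concave, the first by~\cite{AOV} and the second by~\cite{ALOV3,BrH}.

A \emph{random listing} of a nonzero $g$ draws $\alpha$ with probability proportional to $c_\alpha$ and lists its letters in uniformly random order $X_1,\dots,X_r$. A short prefix says little about any fixed function of $\alpha$. This is a known local-to-global estimate~\cite{KO,ALOV2}, which we reprove in the form we need.

\begin{lemma}
\label{lem:var}
In a random listing of a strongly log-concave polynomial of degree $r\ge1$, every real function $f$ of $\alpha$ and every $0\le\ell\le r$ satisfy
\[
\Var\big(\Ex[f\mid X_1,\dots,X_\ell]\big)\le\frac{\ell}{r}\Var(f).
\]
\end{lemma}

For a single budget, one application of this lemma is enough.

\begin{theorem}
\label{thm:bases}
A normalized instance of (B) of rank $r\ge1$ has entropy gap at most $4rn$. Hence (B) has a fully polynomial scheme.
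\end{theorem}
\begin{proof}[Sketch]
Choose $\beta$ so that $\mu_\beta(\Omega)=1/2$. By Lemma~\ref{lem:var}, a substantial probability lies on infeasible bases that are one exchange away from $\Omega$. Each has probability at most $1/U(\beta)$, so there must be many of them, and hence many feasible bases. \qed
\end{proof}

\section{Several Budgets for Matroid Independent Sets}
\label{sec:indep}

With one budget, any sequence of exchanges from a cheap basis to an expensive one has to cross the threshold. With several budgets we must reach a corner where all the tight constraints meet, and the distribution of costs might surround that corner while avoiding it. Expansion alone does not exclude this.

We will steer towards the corner in rounds. Each round fixes a small fraction of the remaining letters and then chooses a new tilt, so that the target is again well surrounded. A round will lose only a constant factor, and there will be $O(\log r)$ rounds for fixed $k$. Revealing coordinates gradually is familiar from localization schemes~\cite{CE}, and a tilt chosen as a fixed point is used for low-rank Ising models in~\cite{KLR}. We measure progress by a version of Gurvits's capacity~\cite{Gurvits} with only $k$ parameters.

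\begin{definition}
Give each letter $e$ a cost $w_e\in\R^k$, and extend $w$ additively to words and multisets. The \emph{capacity} of $g$ at $t\in\R^k$ is
\[
\capa(g,t)=\inf_{\theta\in\R^k}\sum_\alpha c_\alpha e^{\theta\cdot(w(\alpha)-t)} .
\]
\end{definition}

We need a notion of being well surrounded that a few bounded functions can certify, since these are what Lemma~\ref{lem:var} controls. We use radial isotropic position~\cite{Tyler,Barthe,Forster}. The next lemma shows that a tilt lets us center the directions at the same time.

\begin{lemma}
\label{lem:center}
Let $\nu$ be a positive combination of finitely many Gaussian measures on $\R^k$ with covariance $\eta^2I$, where $\eta>0$. Let $\nu_\theta$ be the probability measure proportional to $e^{\theta\cdot y}d\nu(y)$. There are $\theta\in\R^k$ and a positive definite matrix $A$ such that, for $y\sim\nu_\theta$, the unit vector $\varphi=Ay/|Ay|$ satisfies
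\[
\Ex[\varphi]=0\qquad\text{and}\qquad\Ex[\varphi\varphi^{\top}]=I/k .
\]
\end{lemma}

If these two identities hold even approximately, every halfspace through the origin has probability at least of order $1/k$. No further tilt can then reduce the total mass by more than a factor $O(k)$. This gives the bound for one round, in which $(r)_\ell=r(r-1)\cdots(r-\ell+1)$.

\begin{lemma}
\label{lem:round}
If $g$ is strongly log-concave of degree $r$ and $1\le\ell\le r/(16k^2)$, then for every $t\in\R^k$,
\[
\sum_{|\sigma|=\ell}\capa\big(\partial_\sigma g,\,t-w(\sigma)\big)\ \ge\ \frac{(r)_\ell}{4k}\,\capa(g,t).
\]
\end{lemma}

We iterate until fewer than $16k^2$ letters remain. Call a word $\sigma$ \emph{good} if $t$ lies in the convex hull of the points $w(\alpha')$, where $\alpha'$ ranges over the multisets that contain $\sigma$ and have $c_{\alpha'}>0$. Call $\alpha$ \emph{near} $t$ if it contains a good word of length at least $r-16k^2$.

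\begin{theorem}
\label{thm:cap}
For every strongly log-concave $g$ of degree $r\ge1$, all costs $w_e\in\R^k$, and all $t\in\R^k$,
\[
\sum_{\alpha\text{ near }t}c_\alpha\ \ge\ r^{-32k^2\ln(4k)}\,\capa(g,t).
\]
\end{theorem}

The loss depends on neither the coefficients nor the costs. Theorem~\ref{thm:cap} can be viewed as a counting analogue of the fact, used in~\cite{GRSZ}, that a matroid polytope cut by $k$ constraints has nearly integral vertices.

\begin{theorem}
\label{thm:indep}
A normalized instance of (I) has entropy gap at most
\[
n^{32k^2\ln(4k)}(n+1)^{16k^2}.
\]
Hence (I) has a scheme running in time $n^{O(k^2\log(2k))}\,\mathrm{poly}(L,1/\varepsilon)$, which is fully polynomial for every fixed $k$.
\end{theorem}
\begin{proof}[Sketch]
The capacity of the second polynomial in~\eqref{eq:polys} at the mean cost of $\mu_{\beta^*}$ equals $e^{H^*}$. An independent set near that point becomes feasible after at most $16k^2$ deletions. \qed
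\end{proof}

\section{Several Budgets for Matchings}
\label{sec:match}

The matchings of a graph need not form a matroid, so we bound their entropy gap differently. For $x\in\R^k_{\ge0}$, let $N(x)$ be the number of matchings of cost at most $x$. We show directly that this function is nearly log-concave.

Given two matchings, we cut their symmetric difference in a few places and exchange the pieces so that all $k$ costs are shared equally. Cutting alternating paths in this way comes from budgeted optimization~\cite{BBGS,GRSZ}. To count, we also keep the complementary matching, as in the encoding argument of~\cite{JS}.

\begin{lemma}
\label{lem:mid}
For all $x,x'\in\R^k_{\ge0}$,
\[
N(x)\,N(x')\le(2n+2)^{3k}\,N\Big(\frac{x+x'}{2}\Big)^2 .
\]
\end{lemma}

\begin{theorem}
\label{thm:match}
A normalized instance of (M) has entropy gap $n^{O(k\log(2k))}$. Hence (M) has a scheme running in time $n^{O(k\log(2k))}\,\mathrm{poly}(L,1/\varepsilon)$, which is fully polynomial for every fixed $k$.
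\end{theorem}
\begin{proof}[Sketch]
As in~\cite{GVF}, we split the entropy into the choice of a cost class and the choice of a member of that class. After rounding, the first part is $O(k\log n)$. Lemma~\ref{lem:mid} gives an approximate Jensen inequality for $\ln N(\cdot)$, which bounds the second. \qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that approximate counting and sampling remain tractable for matroid bases under one knapsack constraint, and for independent sets and matchings under any fixed number. In each case the reason is that enforcing the budget on every sample, rather than in expectation, costs only $O(\log n)$ entropy.

Several questions remain. Our exponents for several budgets are too large for practical use, and we would like to reduce them to the $O(k)$ known for $\F=2^E$~\cite{Dyer}. We do not know whether the exchange walk restricted to feasible bases mixes rapidly. Finally, our arguments do not cover perfect matchings, the common independent sets of two matroids, or the cuts of a graph, although all of these can be counted approximately when there is no budget.

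\appendix
\section{Proofs}

\noindent\textbf{Lemma \ref{lem:normal} Full Proof}
\begin{proof}
Consider (I) or (M). If some $W_j<0$, then $N=0$. Otherwise, delete every element whose cost exceeds the budget in some coordinate. Divide each constraint with $W_j>0$ by $W_j$. If $W_j=0$, all remaining costs in coordinate $j$ are zero, and we set $W_j=1$. Take $S_0=\emptyset$.

For (B), scale the costs and budget to integers and number the elements so that $w_1\le\dots\le w_n$. Let $S_0$ be the greedy basis and $E_i=\{1,\dots,i\}$. For a basis $B$, the integers $d_i(B)=|S_0\cap E_i|-|B\cap E_i|$ are nonnegative, since $|S_0\cap E_i|$ is the rank of $E_i$. Summation by parts gives
\[
w(B)-w(S_0)=\sum_{i<n}(w_{i+1}-w_i)\,d_i(B).
\]
If $W<w(S_0)$, then $N=0$. Otherwise put $T=W-w(S_0)+1/2$, so that $B$ is feasible exactly when this sum is at most $T$. Define
\[
w'_1=0,\qquad w'_{i+1}=w'_i+\min\{(w_{i+1}-w_i)/T,\ 2\},\qquad W'=w'(S_0)+1 .
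\]
The same identity holds for $w'$. If $d_i(B)\ge1$ at an index where the minimum equals $2$, then $B$ is infeasible in both instances. Otherwise its new sum is the old one divided by $T$. So the feasible sets agree, and the new instance is normalized. \qed
\end{proof}

\noindent\textbf{Lemma \ref{lem:dual} Full Proof}
\begin{proof}
The term for $S_0$ gives $U(\beta)\ge e^{\|\beta\|_1}$, while $U(0)\le2^n$. So a minimizer $\beta^*$ exists and $\|\beta^*\|_1\le n$. The gradient of $\ln U$ at $\beta^*$ is $W-t$. Optimality on the orthant gives $W-t\ge0$ and $\beta^*\cdot(W-t)=0$. For any distribution $D$ on $\F$ with expected cost at most $W$, Gibbs' inequality gives
\[
H(D)\le\Ex_D[-\ln\mu_{\beta^*}(S)]=\ln U(\beta^*)-\beta^*\cdot(W-\Ex_D[w(S)])\le\ln U(\beta^*).
\]
Both steps are equalities for $D=\mu_{\beta^*}$. \qed
\end{proof}

\noindent\textbf{Theorem \ref{thm:scheme} Full Proof}
\begin{proof}
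We have $U(\beta)=e^{\|\beta\|_1}\sum_Se^{-\beta\cdot(w(S)-w(S_0))}$, and the sum is nonincreasing in each coordinate of $\beta$. Rounding $\beta^*$ up therefore gives a point of $\{0,\dots,n\}^k$ at which $U\le e^k\bar KN$.

For each grid point $\beta$, compute positive rationals $\lambda_e$ and $\tau$ with
\[
|\ln\lambda_e+\beta\cdot w_e|\le1/n,\qquad -2\le\ln\tau+\beta\cdot W\le-1 .
\]
Normalization ensures that these can have polynomial length, and that $\lambda_e\le e^{1/n}\le2$. Every $\lambda(S)$ is within a factor $e$ of $e^{-\beta\cdot w(S)}$. Hence $\lambda(S)\ge\tau$ for all $S\in\Omega$, and $R(\beta)=Z_\lambda/\tau$ is at most $e^3U(\beta)$. Estimate every $R(\beta)$ within a factor $2$, with total failure probability at most $\varepsilon/20$, and keep the point with the smallest estimate. Barring failure, this point satisfies $R(\beta)\le4e^{k+3}\bar KN$.

A \emph{trial} draws $S$ with probability $\lambda(S)/Z_\lambda$ and, if $S\in\Omega$, accepts it with probability $\tau/\lambda(S)$. An accepted set is uniform on $\Omega$, and the acceptance probability is
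\[
p=N/R(\beta)\ \ge\ p_0:=1/(4e^{k+3}\bar K).
\]
We simulate trials within total variation distance $\varepsilon p_0/20$. The simulated acceptance probability $p'$ is then within a factor $1\pm\varepsilon/20$ of $p$, and an accepted set is within distance $\varepsilon/10$ of uniform.

To count, estimate $p'$ from $O(1/(p_0\varepsilon^2))$ trials and estimate $R(\beta)$ afresh, each within a factor $1\pm\varepsilon/4$ with failure probability at most $1/10$. The product is within a factor $1\pm\varepsilon$ of $N$ with probability at least $3/4$.

To sample, run $\lceil(2/p_0)\ln(4/\varepsilon)\rceil$ trials and return the first accepted set, or $S_0$ if there is none. The output is always feasible. Its distance from uniform is at most $\varepsilon/20+\varepsilon/10+\varepsilon/4\le\varepsilon$. \qed
\end{proof}

For the proofs about polynomials, write $(\alpha)_\sigma$ for the value of $\partial_\sigma z^\alpha$ at $z=\one$. It is positive exactly when $\alpha$ contains $\sigma$. A uniformly random ordering of $\alpha$ begins with a given word $\sigma$ of length $\ell$ with probability $(\alpha)_\sigma/(r)_\ell$. In particular,
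\begin{equation}
\label{eq:falling}
\sum_{|\sigma|=\ell}(\alpha)_\sigma=(r)_\ell ,
\end{equation}
and a random listing of $g$ begins with $\sigma$ with probability $\partial_\sigma g(\one)/((r)_\ell\,g(\one))$.

\medskip
\noindent\textbf{Lemma \ref{lem:var} Full Proof}
\begin{proof}
Let $V_j=\Var(\Ex[f\mid X_1,\dots,X_j])$, so $V_0=0$ and $V_r=\Var(f)$. It suffices to show that $V_j$ is convex in $j$.

Fix $1\le j<r$ and condition on a prefix $\sigma$ of length $j-1$ having positive probability. Put $h=\partial_\sigma g$. The conditional law of $X_j$ is proportional to $\nabla h(\one)$, and that of $(X_j,X_{j+1})$ is proportional to $\nabla^2h(\one)$. Log-concavity gives $h\,\nabla^2h\preceq\nabla h\nabla h^\top$ at $\one$. So any function $a$ on letters with $\Ex[a(X_j)]=0$ satisfies $\Ex[a(X_j)a(X_{j+1})]\le0$.

Still conditioning on $\sigma$, let $F=\Ex[f\mid X_j,X_{j+1}]-\Ex[f]$, which is symmetric in the two letters, and let $a(X_j)=\Ex[F\mid X_j]$. By Cauchy--Schwarz,
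\[
2\,\Ex[a(X_j)^2]=\Ex\big[F\cdot(a(X_j)+a(X_{j+1}))\big]\le\sqrt{\Ex[F^2]}\,\sqrt{2\,\Ex[a(X_j)^2]} .
\]
Thus $\Ex[F^2]\ge2\,\Ex[a(X_j)^2]$. Averaging over $\sigma$ gives $V_{j+1}-V_{j-1}\ge2(V_j-V_{j-1})$, as required. \qed
\end{proof}

\noindent\textbf{Theorem \ref{thm:bases} Full Proof}
\begin{proof}
By Lemma~\ref{lem:dual}, it suffices to find $\beta\ge0$ with $U(\beta)\le4rnN$. If $\mu_0(\Omega)\ge1/2$, then $U(0)\le2N$. Otherwise, since minimum-cost bases are feasible, $\mu_\beta(\Omega)\to1$ as $\beta\to\infty$. By continuity some $\beta$ has $\mu_\beta(\Omega)=1/2$.

The distribution $\mu_\beta$ comes from the first polynomial in~\eqref{eq:polys} with its variables scaled. Draw $B\sim\mu_\beta$, and let $J$ be $B$ with a uniformly random element removed. Let $f$ be the indicator of $\Omega$. Lemma~\ref{lem:var} with $\ell=r-1$ gives
\[
\Ex[\Var(f\mid J)]\ge\Var(f)/r=1/(4r).
\]
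The conditional variance is zero unless $J$ lies in a feasible basis, and it is always at most $\Pr[B\notin\Omega\mid J]$. At most $rN$ sets $J$ lie in feasible bases, and each lies in at most $n$ bases. A given pair $(J,B)$ with $B\notin\Omega$ has probability $\mu_\beta(B)/r\le1/(rU(\beta))$. Therefore
\[
\frac1{4r}\le\frac{rN\cdot n}{r\,U(\beta)},
\]
which is the desired bound. The scheme follows from Lemma~\ref{lem:normal} and Theorem~\ref{thm:scheme}, the case of rank zero being trivial. \qed
\end{proof}

\noindent\textbf{Lemma \ref{lem:center} Full Proof}
\begin{proof}
Scale $\nu$ to a probability measure and let $\Lambda(\theta)=\int e^{\theta\cdot y}d\nu$. Then $\nu_\theta(\theta\cdot y\le0)\le1/\Lambda(\theta)$. The Gaussian factor $e^{\eta^2|\theta|^2/2}$ makes $\Lambda(\theta)\to\infty$ as $|\theta|\to\infty$. Choose $\rho>0$ so that $\Lambda(\theta)>2k$ whenever $|\theta|=\rho$.

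For $|\theta|\le\rho$, the measure $\nu_\theta$ is a mixture of Gaussians with covariance $\eta^2I$ and uniformly bounded means. So $\Ex|y|$ is uniformly bounded, and $u\cdot y$ has density at most $1/\eta$ for every unit vector $u$. Hence there is a constant $C\ge0$ with
\[
\Ex_{\nu_\theta}\big[\ln(|y|/|u\cdot y|)\big]\le C\qquad\text{for all }|\theta|\le\rho\text{ and }|u|=1 .
\]
Put $\rho'=2k(C+1)$. For a symmetric matrix $Y$ of trace zero, let $\varphi=e^Yy/|e^Yy|$ and define
\[
a(\theta,Y)=e^{-Y}\,\Ex_{\nu_\theta}[\varphi],\qquad b(\theta,Y)=\Ex_{\nu_\theta}[\varphi\varphi^\top]-I/k .
\]
Both are continuous, and $b$ is symmetric of trace zero. Consider the product of the balls $|\theta|\le\rho$ and $\|Y\|_F\le\rho'$. Map $(\theta,Y)$ to $(\theta-a,Y-b)$ and project each component back onto its ball. By Brouwer's theorem this map has a fixed point. There, either $b=0$, or $\|Y\|_F=\rho'$ and $\langle b,Y\rangle<0$. Likewise, either $a=0$, or $|\theta|=\rho$ and $a\cdot\theta<0$.

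Suppose $\|Y\|_F=\rho'$. Let $\kappa$ be the largest eigenvalue of $Y$, with unit eigenvector $u$. Since $Y$ has trace zero, $\|Y\|_F\le2k\kappa$, so $\kappa\ge C+1$. The function $s\mapsto\ln|e^{sY}y|$ is convex, and its derivative at $s=1$ is $\varphi^\top Y\varphi$. Thus
\[
\varphi^\top Y\varphi\ge\ln\frac{|e^Yy|}{|y|}\ge\kappa-\ln\frac{|y|}{|u\cdot y|}.
\]
Taking expectations gives $\langle b,Y\rangle\ge1$. So at the fixed point $b=0$.

Now suppose $|\theta|=\rho$, and let $v$ be the unit vector in the direction of $e^{-Y}\theta$. Then $v\cdot\varphi$ has the sign of $\theta\cdot y$. For $x\in[-1,1]$ we have $x\ge x^2$ if $x\ge0$, and $x\ge x^2-2$ otherwise. Using $b=0$,
\[
\Ex[v\cdot\varphi]\ge\frac1k-\frac2{\Lambda(\theta)}>0 .
\]
Since $a\cdot\theta$ is a positive multiple of $\Ex[v\cdot\varphi]$, it is positive. So at the fixed point $a=0$ as well, and we take $A=e^Y$. \qed
\end{proof}

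\noindent\textbf{Lemma \ref{lem:round} Full Proof}
\begin{proof}
Assume $g\ne0$, and put
\[
G(\theta)=\sum_\alpha c_\alpha e^{\theta\cdot(w(\alpha)-t)},\qquad
G_\sigma(\theta)=\sum_\alpha c_\alpha(\alpha)_\sigma e^{\theta\cdot(w(\alpha)-t)} .
\]
Then $\capa(g,t)=\inf G$ and $\capa(\partial_\sigma g,t-w(\sigma))=\inf G_\sigma$.

Fix $\eta>0$, and take $\theta$ and $A$ from Lemma~\ref{lem:center} for $\nu=\sum_\alpha c_\alpha\,\mathcal N(w(\alpha)-t,\eta^2I)$. Draw $\alpha$ with probability proportional to $c_\alpha e^{\theta\cdot w(\alpha)}$, and let $\sigma$ be the first $\ell$ letters in a random ordering of $\alpha$. This is a random listing of a strongly log-concave polynomial. Independently draw $\zeta\sim\mathcal N(\eta^2\theta,\eta^2I)$. Then $y=w(\alpha)-t+\zeta$ has law $\nu_\theta$. Let $\varphi=Ay/|Ay|$ and
\[
d(\sigma)=\frac12\Big(\frac1k-\big\|\Ex[\varphi\varphi^\top\mid\sigma]-I/k\big\|_F-\big|\Ex[\varphi\mid\sigma]\big|\Big).
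\]

First we bound $d(\sigma)$ on average. Apply Lemma~\ref{lem:var} to each entry of $\Ex[\varphi\mid\alpha]$ and of $\Ex[\varphi\varphi^\top\mid\alpha]$. These have means $0$ and $I/k$. For each of them the variances of the entries sum to at most $1$, because $|\varphi|=\|\varphi\varphi^\top\|_F=1$. As $\zeta$ is independent of $(\alpha,\sigma)$, it follows that each of the two norms in $d(\sigma)$ has second moment at most $\ell/r$. Each therefore has mean at most $1/(4k)$, and
\begin{equation}
\label{eq:avg}
\Ex[d(\sigma)]\ge\frac1{4k}.
\end{equation}

Next we claim that $\Pr[u\cdot y\ge0\mid\sigma]\ge d(\sigma)$ for every $u\in\R^k$. This is clear for $u=0$. Otherwise let $v$ be the unit vector in the direction of $A^{-1}u$, so that $v\cdot\varphi$ has the sign of $u\cdot y$. On $[-1,1]$, the indicator of $x\ge0$ is at least $(x^2+x)/2$. Taking the conditional expectation at $x=v\cdot\varphi$ proves the claim.

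Finally, let $\theta'\in\R^k$ and $u=\theta'-\theta$. We have $\Ex[e^{u\cdot\zeta}]=e^{\eta^2(|\theta'|^2-|\theta|^2)/2}$. So for every $\sigma$ of positive probability,
\begin{align*}
e^{\eta^2|\theta'|^2/2}\,G_\sigma(\theta')
&=(r)_\ell\,e^{\eta^2|\theta|^2/2}\,G(\theta)\,\Pr[\sigma]\;\Ex[e^{u\cdot y}\mid\sigma]\\
&\ge(r)_\ell\,\capa(g,t)\,\Pr[\sigma]\,\Pr[u\cdot y\ge0\mid\sigma]\\
&\ge(r)_\ell\,\capa(g,t)\,\Pr[\sigma]\,d(\sigma).
\end{align*}
Take the infimum over $\theta'$ separately for each $\sigma$, sum, and use~\eqref{eq:avg}:
\[
\sum_{|\sigma|=\ell}\ \inf_{\theta'}\,e^{\eta^2|\theta'|^2/2}G_\sigma(\theta')\ \ge\ \frac{(r)_\ell}{4k}\,\capa(g,t).
\]
As $\eta\downarrow0$, each of the finitely many terms on the left decreases to $\inf G_\sigma$, since the infima over $\eta$ and $\theta'$ commute. \qed
\end{proof}

\noindent\textbf{Theorem \ref{thm:cap} Full Proof}
\begin{proof}
Let $m=16k^2$. While the current degree $r'$ is at least $m$, apply Lemma~\ref{lem:round} with $\ell=\lfloor r'/m\rfloor$ to every term of the current sum. Each round multiplies the degree by at most $1-1/(2m)$ and leaves it at least $1$. So there are at most $2m\ln r$ rounds, and they lose a total factor of at most $(4k)^{2m\ln r}=r^{2m\ln(4k)}$. If $q$ letters have been fixed in all, then $q>r-m$ and
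\[
\sum_{|\sigma|=q}\capa\big(\partial_\sigma g,t-w(\sigma)\big)\ \ge\ r^{-2m\ln(4k)}\,(r)_q\,\capa(g,t).
\]
If $\sigma$ is not good, some $\theta$ has $\theta\cdot(w(\alpha')-t)<0$ for every $\alpha'$ that contains $\sigma$ and has $c_{\alpha'}>0$. Scaling $\theta$ shows that the term for $\sigma$ is zero. If $\sigma$ is good, taking $\theta=0$ bounds its term by $\sum_\alpha c_\alpha(\alpha)_\sigma$, and every $\alpha$ contributing to this sum is near $t$. By~\eqref{eq:falling}, the left side is therefore at most $(r)_q\sum_{\alpha\text{ near }t}c_\alpha$. \qed
\end{proof}

\noindent\textbf{Theorem \ref{thm:indep} Full Proof}
\begin{proof}
Let $g$ be the second polynomial in~\eqref{eq:polys}, and give the letter $0$ cost zero. Its degree is $n$, and its monomials correspond to independent sets and have coefficient $1$. Take $\beta^*$ and $t$ from Lemma~\ref{lem:dual}. The convex function $\theta\mapsto\sum_Ie^{\theta\cdot(w(I)-t)}$ has zero gradient at $-\beta^*$. Since $\beta^*\cdot t=\beta^*\cdot W$, we get $\capa(g,t)=U(\beta^*)=e^{H^*}$.

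Suppose the monomial of $I$ is near $t$, as witnessed by a good word $\sigma$. Costs are nonnegative, so every multiset containing $\sigma$ costs at least $w(\sigma)$. Hence $w(\sigma)\le t\le W$. The letters of $\sigma$ other than $0$ thus form a feasible set $I'\subseteq I$ with $|I\setminus I'|\le16k^2$. So at most $(n+1)^{16k^2}N$ monomials are near $t$, and Theorem~\ref{thm:cap} gives the bound on the gap. The scheme follows from Lemma~\ref{lem:normal} and Theorem~\ref{thm:scheme}. \qed
\end{proof}

\noindent\textbf{Lemma \ref{lem:mid} Full Proof}
\begin{proof}
We use the Hobby--Rice theorem~\cite{HR}: for every integrable $h:[0,d]\to\R^k$, there is a piecewise constant $s:[0,d]\to\{\pm1\}$ with at most $k$ sign changes and $\int sh=0$.

Let $M,M'$ be matchings with $w(M)\le x$ and $w(M')\le x'$. Their symmetric difference $D$ consists of alternating paths and cycles. List its edges as $e_1,\dots,e_d$, traversing one component after another, by a rule that depends only on $D$. On the interval $(i-1,i]$, let $\chi=1$ if $e_i\in M$ and $\chi=-1$ otherwise, and let $h=\chi\,w_{e_i}$. Take $s$ from the theorem.

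For each sign change, say at a point of $(i-1,i]$, discard $e_i$ and the first edge of its component. The set $X$ of discarded edges has size at most $2k$. Each remaining edge has a constant sign $s$ on the interior of its interval. Two remaining edges that share a vertex have the same sign. Indeed, either they are consecutive with no sign change between them, or they are the first and last edges of a cycle with no sign change inside it.

Let $M_1$ consist of $M\cap M'$ and the remaining edges with $s\chi=1$. Let $M_2$ consist of $M\cap M'$ and those with $s\chi=-1$. Adjacent edges of $D$ have opposite values of $\chi$, so $M_1$ and $M_2$ are matchings. Spread the cost of each $e_i$ evenly over its interval. The equation $\int sh=0$ says that the regions $s\chi=1$ and $s\chi=-1$ each carry cost $w(D)/2$. Since costs are nonnegative,
\[
w(M_j)\le w(M\cap M')+\frac{w(D)}2\le\frac{x+x'}2\qquad(j=1,2).
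\]

From $M_1$, $M_2$, and $X$ we recover $M\cap M'=M_1\cap M_2$ and $D=(M_1\triangle M_2)\cup X$, and hence the list. To recover $(M,M')$ we also need $\chi$ on $X$ and $s$ on $D\setminus X$. There are at most $(2n+1)^{2k}$ choices for $X$ together with $\chi$ on $X$, and at most $2(n+1)^k$ choices for the signs. So each pair $(M_1,M_2)$ arises from at most $(2n+2)^{3k}$ pairs $(M,M')$. \qed
\end{proof}

\noindent\textbf{Theorem \ref{thm:match} Full Proof}
\begin{proof}
Normalize as in Lemma~\ref{lem:normal}. Let $f(x)=\ln N(x)$, which is nondecreasing and takes values in $[0,n\ln2]$. With $\delta=\frac{3k}2\ln(2n+2)$, Lemma~\ref{lem:mid} says
\begin{equation}
\label{eq:mid}
f\Big(\frac{x+x'}2\Big)\ge\frac{f(x)+f(x')}2-\delta .
\end{equation}

We first derive an approximate Jensen inequality, in the manner of~\cite{HU}. Let $\Delta$ be the supremum of $\sum_ip_if(x_i)-f(\sum_ip_ix_i)$ over convex combinations of $k+2$ points of $\R^k_{\ge0}$. It is finite because $f$ is bounded. Put $j=\lceil\log_2(k+2)\rceil$ and $Q=2^j$.

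Given such a combination, we have $\sum_i\lfloor2Qp_i\rfloor\ge2Q-(k+2)\ge Q$. So there are integers $0\le a_i\le2Qp_i$ with sum $Q$. Define
\[
x'=\sum_i\frac{a_i}{Q}\,x_i,\qquad x''=\sum_i\Big(2p_i-\frac{a_i}Q\Big)x_i .
\]
Both are convex combinations, and their midpoint is $\sum_ip_ix_i$. Applying~\eqref{eq:mid} in $j$ rounds gives $f(x')\ge\sum_i(a_i/Q)f(x_i)-j\delta$. The corresponding inequality for $x''$ holds with error $\Delta$. One more use of~\eqref{eq:mid} yields $\Delta\le j\delta/2+\Delta/2+\delta$, so $\Delta\le(j+2)\delta$. By Carath\'eodory's theorem in $\R^{k+1}$, applied to the points $(x,f(x))$, every finitely supported random vector $\xi\ge0$ satisfies
\begin{equation}
\label{eq:jensen}
\Ex[f(\xi)]\le f(\Ex[\xi])+(j+2)\delta .
\end{equation}

Now draw $M\sim\mu_{\beta^*}$, and let $\xi$ be $w(M)$ with each coordinate rounded up to a multiple of $1/n$. Then $\xi$ takes at most $(n^2+1)^k$ values, and $\Ex[\xi]\le(1+1/n)\one$. Given $\xi$, there are at most $N(\xi)$ possibilities for $M$. The chain rule for entropy and~\eqref{eq:jensen} give
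\[
H^*\le H(\xi)+\Ex[f(\xi)]\le k\ln(n^2+1)+f\big((1+1/n)\one\big)+(j+2)\delta .
\]

We remove the extra $1/n$ with an argument of Dyer~\cite{Dyer}. From a nonempty matching of cost at most $(1+1/n)\one$, delete a most expensive edge for each of the $k$ coordinates. What remains costs at most $(1-1/n)(1+1/n)\one\le\one$. Hence $N((1+1/n)\one)\le(n+1)^kN$, and
\[
K\le(n^2+1)^k\,(n+1)^k\,(2n+2)^{3k(j+2)/2}=n^{O(k\log(2k))}.
\]
The scheme follows from Theorem~\ref{thm:scheme}. \qed
\end{proof}

\end{document}
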